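\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\bis}{\operatorname{bis}_w}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cL}{\mathcal L}
\numberwithin{equation}{section}
\title{Sharp local lower bounds for weighted bisections of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every finite simple graph has a random bisection that cuts each edge with probability at least $(D+1)/(2D)$ if $D$ is odd, and at least $(D+2)/(2(D+1))$ if $D$ is even, where $D$ is the larger of the degrees of the two ends of that edge. Thus the sharp bound of Gerke, Gutin, Yeo and Zhou for weighted bisections holds edge by edge, with the maximum degree of the graph replaced by $D$. No coefficient can be increased. We also obtain $(D+1)/(2D)$ for even $D$, unless the two ends have the same degree and both of their neighborhoods have perfect matchings. These results follow from a bound in terms of fractional matchings, in which Edmonds' odd-set inequalities are replaced by weaker ones.
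\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, graphs are finite and simple. For a graph $G=(V,E)$, let $N(v)$ and $d(v)$ denote the neighborhood and the degree of a vertex $v$, and let $E[T]$ be the set of edges with both ends in $T\subseteq V$. Edge weights are given by a function $w:E\to\mathbb R_{\ge0}$. We put $w(F)=\sum_{e\in F}w(e)$ for $F\subseteq E$, and $w(G)=w(E)$. A \emph{bisection} splits $V$ into two parts whose sizes differ by at most one, and it \emph{cuts} the edges between the parts. We write $\bis(G)$ for the largest total weight cut by a bisection.

For a positive integer $k$, let
\[
 c_k=\begin{cases}
 \dfrac{k+1}{2k},&k\text{ odd},\\[8pt]
 \dfrac{k+2}{2(k+1)},&k\text{ even}.
 \end{cases}
\]
This is the proportion of the edges of $K_{k+1}$ cut by a bisection, and it is nonincreasing in $k$. Gerke, Gutin, Yeo and Zhou~\cite{GGYZ26} recently proved that
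\begin{equation}\label{eq:global}
 \bis(G)\ge c_k\,w(G)\qquad\text{whenever }\Delta(G)\le k.
\end{equation}
They had conjectured this in~\cite{GGYZ24}, where they settled even $k$ and $k=3$. For unit weights, \eqref{eq:global} was proved by Bollob\'as and Scott~\cite{BS} for regular graphs of odd degree, by Lee, Loh and Sudakov~\cite{LLS} up to an additive error, and by Guo and Gutin~\cite{GG} in general. Better constants are known in special classes. For example, Wu and Zeng~\cite{WZ} obtained $11/15$ for weighted triangle-free subcubic graphs other than the claw.

In \eqref{eq:global}, a single vertex of large degree pushes the coefficient of every edge towards $1/2$. It is natural to ask whether each edge can instead be given the coefficient determined by its own ends. For an edge $uv$, let
\[
 D(uv)=\max\{d(u),d(v)\}.
\]
A partial answer follows from known results. By~\cite[Corollary~2.3]{GGYZ24},
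\begin{equation}\label{eq:matchingbound}
 \bis(G)\ge\frac{w(G)+w(M)}2\qquad\text{for every matching }M.
\end{equation}
The local fractional Vizing theorem of Kelly and Postle~\cite{KP} gives a random matching that contains each edge $e$ with probability at least $1/(D(e)+1)$. Together these give $e$ the coefficient $(D(e)+2)/(2(D(e)+1))$. This equals $c_{D(e)}$ when $D(e)$ is even, but is smaller when $D(e)$ is odd, the case in which \eqref{eq:global} itself does not follow from \eqref{eq:matchingbound}.

Our main result answers the question in full.

\begin{theorem}\label{thm:main}
Every graph $G$ with nonnegative real edge weights satisfies
\[
 \bis(G)\ge\sum_{e\in E}c_{D(e)}\,w(e).
\]
\end{theorem}

This contains \eqref{eq:global}, and improves it as soon as some edge $e$ of positive weight has $c_{D(e)}>c_k$. The minimax theorem, applied to the matrix with entries $\mathbf 1[B\text{ cuts }e]-c_{D(e)}$ indexed by bisections $B$ and edges $e$, gives the following equivalent form.

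\begin{corollary}\label{cor:random}
Every graph has a random bisection that cuts each edge $e$ with probability at least $c_{D(e)}$.
\end{corollary}

Complete graphs with unit weights attain equality in Theorem~\ref{thm:main}, so no $c_D$ can be increased. Nor can $D(uv)$ be replaced by the smaller or the average of the two degrees. Indeed, let $G$ have even order $n$ and a vertex $u$ adjacent to all others. Give weight $1$ to the edges at $u$ and weight $0$ to the rest. Every bisection cuts weight $n/2=(n-1)c_{n-1}$, so equality holds whatever the other degrees are.

For even $D$, the smaller coefficient is needed only on special edges. Call $v$ a \emph{hub} if $G[N(v)]$ has a perfect matching; in particular, hubs have even degree. Call an edge \emph{exceptional} if its ends are hubs of the same degree, and put
\[
 \kappa(e)=\begin{cases}
 D(e)+1,&e\text{ exceptional},\\
 D(e),&\text{otherwise}.
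 \end{cases}
\]

\begin{theorem}\label{thm:refined}
Every graph $G$ with nonnegative real edge weights satisfies
\[
 \bis(G)\ge\sum_{e\in E}\frac{\kappa(e)+1}{2\kappa(e)}\,w(e).
\]
\end{theorem}

In particular, for $k$ of either parity, $\bis(G)\ge\frac{k+1}{2k}w(G)$ whenever $\Delta(G)\le k$ and no two hubs of degree $k$ are adjacent.

Both theorems come from a statement that does not mention degrees. A \emph{fractional matching} is a vector $x\in\mathbb R_{\ge0}^E$ with $\sum_{u\in N(v)}x_{uv}\le1$ for every vertex $v$. Given $x$ and $v\in T\subseteq V$, let
\[
 \tau_T(v)=\max\Bigl\{\sum_{u\in U}x_{uv}:\ U\subseteq N(v)\cap T\text{ and }G[U]\text{ has a perfect matching}\Bigr\},
\]
where $U=\emptyset$ is allowed.

\begin{theorem}\label{thm:fractional}
Let $x$ be a fractional matching of $G$ such that
\begin{equation}\label{eq:condition}
 \sum_{v\in T}\tau_T(v)\le|T|-1\qquad\text{for every }T\subseteq V\text{ of odd size}.
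\end{equation}
Then, for all nonnegative real edge weights,
\begin{equation}\label{eq:conclusion}
 \bis(G)\ge\sum_{e\in E}\frac{1+x_e}{2}\,w(e).
\end{equation}
\end{theorem}

If $\tau_T(v)$ were replaced by the sum over all of $N(v)\cap T$, then \eqref{eq:condition} would become Edmonds' odd-set inequalities~\cite{Edmonds}, and Theorem~\ref{thm:fractional} would be equivalent to \eqref{eq:matchingbound}. In \eqref{eq:condition}, a vertex counts only edges lying in a family of triangles that pairwise meet just at that vertex. For instance, in a triangle-free graph every fractional matching qualifies.

The proof uses the free edges and the random signings of~\cite{GGYZ26}, which build on the pairing method of~\cite{LLS}. It combines the Gallai--Edmonds decomposition with Hall's theorem as in~\cite{GG}, and it changes dual variables as in Edmonds' weighted matching algorithm~\cite{Edmonds}. Dual methods for packing edges together with permitted odd cycles appear in~\cite{CP,Pap}. The new step is to impose a stronger dual constraint on the free edges and to minimize subject to it. This replaces the packing of overfull sets in~\cite{GGYZ26}, which is defined in terms of the single parameter $k$. We do not use \eqref{eq:global}, so we also obtain a short proof of it.

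\section{Matching preliminaries}\label{sec:prelim}

A vertex set is \emph{odd} if it has odd size. A nonempty graph is \emph{factor-critical} if the deletion of any one vertex leaves a graph with a perfect matching. A family of sets is \emph{laminar} if every two of its members are nested or disjoint. If $uv$ belongs to a matching $M$, then $u$ is the \emph{partner} of $v$ in $M$. We need the following part of the Gallai--Edmonds theorem; see~\cite[Theorem~3.2.1]{LP}.

\begin{theorem}[Gallai--Edmonds]\label{thm:GE}
Every graph $Q$ has a vertex set $A$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every component of $Q-A$ of even order has a perfect matching.
\item The components $Q_1,\dots,Q_m$ of $Q-A$ of odd order are factor-critical.
\item There is a matching that joins the vertices of $A$ to $|A|$ different components $Q_i$.
\end{enumerate}
\end{theorem}

The next lemma is standard; compare~\cite[Lemma~2.2]{GG}.

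\begin{lemma}\label{lem:hall}
In the setting of Theorem~\ref{thm:GE}, let $I\subseteq\{1,\dots,m\}$. Suppose that for every $J\subseteq I$, at least $|J|$ vertices of $A$ have a neighbor in $\bigcup_{i\in J}Q_i$. Then the matching in \textup{(iii)} can be chosen to meet every $Q_i$ with $i\in I$.
\end{lemma}

\begin{proof}
Form the bipartite graph in which $a\in A$ is joined to $i\in\{1,\dots,m\}$ if $a$ has a neighbor in $Q_i$. By Hall's theorem it has a matching covering $I$. Enlarge this to a maximum matching along augmenting paths, which never uncovers a vertex. By (iii), the resulting matching also covers $A$.
\end{proof}

\section{Random signings of odd sets}\label{sec:signings}

From now on, the graph $G$ and the weights $w$ are fixed. A \emph{signing} of $S\subseteq V$ is a vector $Z\in\{-1,+1\}^S$, and its \emph{surplus} is
\[
 \sigma(Z)=-\sum_{uv\in E[S]}w(uv)Z_uZ_v.
\]
A signing $Z$ of $V$ describes a partition that cuts weight $(w(G)+\sigma(Z))/2$. A random signing $Z$ of an odd set $S$ is \emph{admissible} if $\sum_{v\in S}Z_v=1$ always holds and $\E[Z_v]\ge0$ for all $v\in S$. To \emph{split} a matching is to give the two ends of each of its edges opposite signs, uniformly at random and independently for different edges.

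The two constructions in this section are taken from Sections~4 and~5 of~\cite{GGYZ26}. We include their proofs.

\begin{lemma}\label{lem:local}
Let $S$ be an odd set, let $v\in S$, and let $M_v$ be a perfect matching of $G[S]-v$.
\begin{enumerate}[label=(\roman*)]
\item The set $S$ has an admissible signing with expected surplus $w(M_v)$.
\item Let $uv\in E[S]$, and let $M_u$ be a perfect matching of $G[S]-u$ in which the partner $v'$ of $v$ is not adjacent to $u$. Then $S$ has an admissible signing with expected surplus
\[
 \frac{w(M_u)+w(M_v)+w(uv)}2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), give $v$ the sign $+1$ and split $M_v$. Each edge of $M_v$ contributes its weight to the surplus, and every other edge contributes zero in expectation.

For (ii), give $u$ and $v'$ the sign $+1$, give $v$ the sign $-1$, and split $M_u\setminus\{vv'\}$. The signs sum to $1$. As $uv'$ is not an edge, the expected surplus is $w(M_u)+w(uv)$. Now use this signing with probability $1/2$, and the signing from (i) otherwise. Then $u$ and $v'$ have expected sign $1/2$, and all other vertices have expected sign $0$. The mixture is therefore admissible, and it has the stated expected surplus.
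\end{proof}

\begin{lemma}\label{lem:assembly}
Let $M$ be a matching, and let $S_1,\dots,S_p$ be odd sets that partition the vertices not covered by $M$. If each $S_i$ has an admissible signing $Z^i$ with expected surplus $b_i$, then
\[
 \bis(G)\ge\frac12\Bigl(w(G)+w(M)+\sum_{i=1}^pb_i\Bigr).
\]
\end{lemma}

\begin{proof}
Split $M$, sample $Z^1,\dots,Z^p$, and choose uniform signs $\eta_1,\eta_2,\dots$, all independently. Use the signing $\eta_jZ^{2j-1}$ on $S_{2j-1}$ and the signing $-\eta_jZ^{2j}$ on $S_{2j}$. The sum of all signs is $0$ or $\pm1$, so we obtain a bisection.

The edges of $M$ and those inside the sets $S_i$ contribute $w(M)+\sum_ib_i$ to the expected surplus. An edge $uv$ with $u\in S_{2j-1}$ and $v\in S_{2j}$ contributes $w(uv)\E[Z^{2j-1}_u]\E[Z^{2j}_v]\ge0$. The ends of any other edge have independent uniform signs, so it contributes zero. Some outcome has at least the expected surplus.
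\end{proof}

\section{An extremal dual solution}\label{sec:dual}

Consider the following data:
\begin{itemize}
\item a number $y_v\ge0$ and a matching $M_v$ for each vertex $v$;
\item a laminar family $\cL$ of odd sets of size at least three, with a number $z_T\ge0$ for each $T\in\cL$.
\end{itemize}
The \emph{nodes} are the maximal members of $\cL$, together with the singletons $\{v\}$ for which $v$ lies in no member of $\cL$. They partition $V$ into odd sets. For an edge $e$, let $z(e)$ be the sum of $z_T$ over all $T\in\cL$ with $e\in E[T]$. An edge $uv$ is \emph{tight} if $w(uv)=y_u+y_v+z(uv)$. An edge inside a node is \emph{free} if its ends can be named $u$ and $v$ so that the partner of $v$ in $M_u$ is not adjacent to $u$.

We call the data a \emph{cover} if the following conditions hold.
\begin{enumerate}[label=(C\arabic*)]
\item\label{c:feasible} Every edge $uv$ satisfies $w(uv)\le y_u+y_v+z(uv)$.
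\item\label{c:matchings} If $v$ lies in the node $S$, then $M_v$ is a perfect matching of $G[S]-v$ consisting of tight edges, and $|M_v\cap E[T]|=(|T|-1)/2$ for every $T\in\cL$ with $T\subseteq S$.
\item\label{c:free} Every free edge $uv$ satisfies $w(uv)\le y_u+y_v$.
\end{enumerate}
Condition \ref{c:feasible} is the dual constraint of the weighted matching problem, and \ref{c:free} is the additional constraint. The \emph{value} of a node $S$ is
\[
 \val(S)=\sum_{v\in S}y_v+\sum_{T\in\cL,\ T\subseteq S}\frac{|T|-1}2\,z_T,
\]
and the value of a cover is the sum of the values of its nodes.

We record two consequences of \ref{c:matchings}. First, $M_v$ avoids $v$, so
\begin{equation}\label{eq:restrict}
 M_v\cap E[T]\text{ is a perfect matching of }G[T]-v\qquad(v\in T\in\cL).
\end{equation}
Second, summing the weights of the tight edges of $M_v$ gives
\begin{equation}\label{eq:matchingweight}
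 w(M_v)=\val(S)-y_v\qquad(v\text{ in the node }S).
\end{equation}

Covers exist: take $\cL$ and all $M_v$ empty and all $y_v$ large. There are finitely many choices of $\cL$ and $(M_v)_{v\in V}$, and each choice determines the free edges. For a fixed choice, minimizing the value is a linear program in $(y,z)$ with a nonnegative objective. Hence there is a cover of minimum value. Denote this value by $\beta$.

\begin{lemma}\label{lem:weak}
If $x$ is a fractional matching satisfying \eqref{eq:condition}, then $\sum_{e\in E}x_ew(e)\le\beta$.
\end{lemma}

\begin{proof}
Take a cover of value $\beta$, and let $F$ be its set of free edges. Fix $T\in\cL$. For $v\in T$, let $U_v$ consist of those $u\in N(v)\cap T$ whose partner in $M_v$ is also adjacent to $v$. By \eqref{eq:restrict}, this partner lies in $T$, and hence in $U_v$. Thus $G[U_v]$ has a perfect matching. If $uv\in E[T]$ is not free, then $u\in U_v$ and $v\in U_u$. Therefore
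\[
 2\sum_{e\in E[T]\setminus F}x_e\le\sum_{v\in T}\sum_{u\in U_v}x_{uv}\le\sum_{v\in T}\tau_T(v)\le|T|-1.
\]
Applying \ref{c:free} to the free edges and \ref{c:feasible} to the others, we obtain
\[
 \sum_{e\in E}x_ew(e)
 \le\sum_{v\in V}y_v\sum_{u\in N(v)}x_{uv}+\sum_{T\in\cL}z_T\sum_{e\in E[T]\setminus F}x_e
 \le\sum_{v\in V}y_v+\sum_{T\in\cL}\frac{|T|-1}2\,z_T=\beta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:strong}
We have $\bis(G)\ge(w(G)+\beta)/2$.
\end{lemma}

\begin{proof}
Take a cover of value $\beta$. We may assume that $z_T>0$ for all $T\in\cL$. Indeed, delete from $\cL$ the sets with $z_T=0$, and restrict each $M_v$ to the node that now contains $v$. By \eqref{eq:restrict}, condition \ref{c:matchings} still holds. No new edge becomes free, and the value is unchanged.

Let $Q$ be the graph whose vertices are the nodes, two nodes being adjacent if a tight edge of $G$ joins them. Take $A$ and $Q_1,\dots,Q_m$ as in Theorem~\ref{thm:GE}, and let $S_i\subseteq V$ be the union of the nodes in $Q_i$. Each $S_i$ is odd.

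We first turn every $S_i$ into a node. If $Q_i$ consists of a single node, nothing is needed. Otherwise add $S_i$ to $\cL$ with $z_{S_i}=0$, and redefine $M_v$ for $v\in S_i$ as follows. Let $S$ be the old node containing $v$. Choose a perfect matching of $Q_i-S$, and represent each of its edges by a tight edge of $G$. The new $M_v$ consists of these edges, the old $M_v$, and the old $M_a$ for every end $a$ of one of these edges.

This is a perfect matching of $G[S_i]-v$ consisting of tight edges. Inside each old node of $Q_i$ it agrees with one of the old matchings, so \ref{c:matchings} holds. For $u,v$ in the same old node, the partner of $v$ in $M_u$ has not changed. Hence any newly free edge $e$ joins two different old nodes. It has $z(e)=0$, so it satisfies \ref{c:free} by \ref{c:feasible}. We therefore still have a cover of value $\beta$. Its nodes are $S_1,\dots,S_m$, the nodes in $A$, and the nodes in the even components of $Q-A$.

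Call $S_i$ \emph{spare} if it contains a vertex $v$ with $y_v=0$ or a free edge $uv$ with $w(uv)=y_u+y_v$. Let $I$ be the set of indices $i$ for which $S_i$ is not spare.

\begin{claim}\label{cl:hall}
For every $J\subseteq I$, at least $|J|$ nodes of $A$ have a neighbor in $\bigcup_{i\in J}Q_i$.
\end{claim}

\begin{proof}
Let $A'$ be the set of such nodes, and suppose that $|A'|<|J|$. For a small $\varepsilon>0$, make the following changes.
\begin{itemize}
\item For $i\in J$, decrease $y_v$ by $\varepsilon$ for every $v\in S_i$. If $|S_i|>1$, increase $z_{S_i}$ by $2\varepsilon$.
\item For $S\in A'$, increase $y_v$ by $\varepsilon$ for every $v\in S$. If $|S|>1$, decrease $z_S$ by $2\varepsilon$.
\end{itemize}
The variables that decrease were positive, so they remain nonnegative.

For an edge $uv$ inside a node, $y_u+y_v+z(uv)$ does not change. In particular, \ref{c:matchings} is preserved. For an edge between two nodes, this quantity decreases only if one end lies in some $S_i$ with $i\in J$ and the other end does not lie in a node of $A'$. Such an edge was not tight, so \ref{c:feasible} is preserved for small $\varepsilon$. For a free edge $uv$, the sum $y_u+y_v$ decreases only if the edge lies inside some $S_i$ with $i\in J$. There the inequality in \ref{c:free} was strict, since $S_i$ is not spare. So \ref{c:free} is also preserved for small $\varepsilon$.

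The value of each $S_i$ with $i\in J$ falls by $\varepsilon$, and that of each node in $A'$ rises by $\varepsilon$. We obtain a cover of value $\beta-\varepsilon(|J|-|A'|)<\beta$, a contradiction.
\end{proof}

By Claim~\ref{cl:hall}, Lemma~\ref{lem:hall} and Theorem~\ref{thm:GE}(i), there is a set $P$ of tight edges of $G$, each joining two different nodes, with two properties: every node meets at most one edge of $P$, and every node meeting none is spare.

Let $M$ be the union of $P$ and the matchings $M_v$, over all ends $v$ of edges of $P$. This is a matching, and it covers exactly the nodes that meet $P$. If $uv\in P$ joins the nodes $S$ and $S'$, then $w(uv)=y_u+y_v$, so \eqref{eq:matchingweight} gives
\[
 w(uv)+w(M_u)+w(M_v)=\val(S)+\val(S').
\]
Thus $w(M)$ is the total value of the nodes that meet $P$.

Each remaining node $S$ is spare. If it contains a vertex $v$ with $y_v=0$, then Lemma~\ref{lem:local}(i) gives an admissible signing of $S$ with expected surplus $w(M_v)=\val(S)$. Otherwise it contains a free edge $uv$ with $w(uv)=y_u+y_v$. Then Lemma~\ref{lem:local}(ii) gives an admissible signing with expected surplus
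\[
 \frac{(\val(S)-y_u)+(\val(S)-y_v)+w(uv)}2=\val(S).
\]
The values of all nodes sum to $\beta$, so Lemma~\ref{lem:assembly} completes the proof.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:fractional}]
By Lemmas~\ref{lem:weak} and~\ref{lem:strong},
\[
 \bis(G)\ge\frac{w(G)+\beta}2\ge\frac12\Bigl(w(G)+\sum_{e\in E}x_ew(e)\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
Put $x_e=1/\kappa(e)$. Every edge at a vertex $v$ has $x_e\le1/d(v)$, so $x$ is a fractional matching. By Theorem~\ref{thm:fractional}, it suffices to verify \eqref{eq:condition}.

Fix an odd set $T$ of size $t$. For each $u\in T$, choose a set $U_u$ attaining $\tau_T(u)$. Its size is even and at most $t-1$. For every $v\in U_u$, give $u$ the charge $x_{uv}$ on the edge $uv$. The total charge is $\sum_{u\in T}\tau_T(u)$. We redistribute it within $T$ so that every vertex has at most $1-1/t$.

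Call $v\in T$ \emph{full} if $U_v=N(v)$. A full vertex is a hub, all its neighbors lie in $T$, and its degree is even and at most $t-1$. The rule is as follows. If $v$ is full, $u\in N(v)$ and $\kappa(uv)=d(v)$, then $v$ sends the amount
\[
 \frac1{d(v)}-\frac1{d(v)+1}=\frac1{d(v)(d(v)+1)}
\]
to $u$ along the edge $uv$. In this situation $d(u)\le d(v)$, and $uv$ is not exceptional. Hence if $u$ is also full, then $d(u)\le d(v)-2$. In particular, no edge carries charge in both directions. When $v$ sends charge to $u$, the final charge of $u$ on the edge $uv$ is at most
\begin{equation}\label{eq:received}
 \frac1{d(v)}+\frac1{d(v)(d(v)+1)}<\frac1{d(v)-1}.
\end{equation}
Now fix $u\in T$ and consider three cases.

\smallskip\noindent\emph{Case 1: $u$ is full.}
On each edge $uv$, the final charge of $u$ is at most $1/(d(u)+1)$. If $u$ receives charge from $v$, this follows from \eqref{eq:received} and $d(v)\ge d(u)+2$. If $u$ sends charge to $v$, it holds with equality. Otherwise it holds because $\kappa(uv)\ge d(u)+1$. So $u$ has at most $d(u)/(d(u)+1)\le1-1/t$ in total.

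\smallskip\noindent\emph{Case 2: $u$ is not full and receives nothing.}
Here $d(u)\ge|U_u|+1$, so the charge of $u$ is at most
\[
 \frac{|U_u|}{d(u)}\le\frac{|U_u|}{|U_u|+1}\le1-\frac1t.
\]

\smallskip\noindent\emph{Case 3: $u$ is not full and receives some charge.}
Let $a$ be the least even integer with $a\ge d(u)$. Every vertex that sends charge to $u$ has degree at least $a$ and at most $t-1$, so $a+1\le t$. Since $|U_u|$ is even and less than $d(u)$, we have $|U_u|\le a-2$. On an edge to $U_u$, the final charge of $u$ is at most $1/(a-1)$, by \eqref{eq:received} or by $d(u)\ge a-1$. On any other edge it is at most $1/(a(a+1))$. As $u$ has at most $a$ edges, its total charge is at most
\[
 \frac{a-2}{a-1}+\frac2{a(a+1)}
 \le\frac{a-2}{a-1}+\frac2{(a-1)(a+1)}
 =1-\frac1{a+1}\le1-\frac1t.
\]

Summing over $u\in T$ gives \eqref{eq:condition}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
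If $D(e)$ is odd, then $e$ is not exceptional and $\kappa(e)=D(e)$. If $D(e)$ is even, then $\kappa(e)\le D(e)+1$. In both cases $(\kappa(e)+1)/(2\kappa(e))\ge c_{D(e)}$, so the result follows from Theorem~\ref{thm:refined}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:main} determines the best coefficient for an edge in terms of the larger degree of its ends, and one random bisection meets all these coefficients at once.

One might hope that Theorem~\ref{thm:fractional} holds under only the obvious necessary conditions. Every signing of an odd clique $K$ with unit weights has surplus at most $(|K|-1)/2$. So if \eqref{eq:conclusion} holds for all $w$, then
\begin{equation}\label{eq:clique}
 \sum_{e\in E[K]}x_e\le\frac{|K|-1}2\qquad\text{for every odd clique }K.
\end{equation}
These inequalities are not sufficient, even for unrestricted cuts.

\begin{proposition}\label{prop:cliques}
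There are a graph, a fractional matching $x$ satisfying \eqref{eq:clique}, and nonnegative edge weights for which every cut has weight less than $\sum_e(1+x_e)w(e)/2$.
\end{proposition}

\begin{proof}
Let $G$ be the complete graph on $\mathbb Z_9$ with the edge $\{0,4\}$ removed. Put $x_e=1/2$ on the nine edges $\{i,i+1\}$ and $x_e=0$ elsewhere. A nonempty clique $K$ omits a vertex, so it spans at most $|K|-1$ of these nine edges, and \eqref{eq:clique} holds. Let
\[
 (p_0,\dots,p_8)=\Bigl(1,\frac12,0,-\frac12,-1,-\frac35,-\frac15,\frac15,\frac35\Bigr),
 \qquad \Pi=\sum_ip_i^2,
\]
and put $w(ij)=1+p_ip_j\ge0$. This formula gives zero on the missing edge, so every signing $Z$ satisfies
\[
 \sigma(Z)=\frac12\Bigl(9-\Bigl(\sum_iZ_i\Bigr)^2+\Pi-\Bigl(\sum_ip_iZ_i\Bigr)^2\Bigr)\le4+\frac\Pi2.
\]
On the other hand, $\sum_i(p_i-p_{i+1})^2=9/5$, and hence
\[
 \sum_{e\in E}x_ew(e)=\frac12\sum_i(1+p_ip_{i+1})=\frac12\Bigl(9+\Pi-\frac9{10}\Bigr)>4+\frac\Pi2.\qedhere
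\]
\end{proof}

We do not claim that the finer coefficients in Theorem~\ref{thm:refined} are optimal for every type of edge. They are optimal when $D(e)$ is odd, and for exceptional edges because of complete graphs of odd order. We have not determined the best coefficient for nonexceptional edges with even $D(e)$. We also leave open whether the exceptional edges can be restricted to those $e$ that lie in an odd clique of order $D(e)+1$.

\end{document}
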